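\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\title[Geometry of automorphism groups of saturated structures]{Large scale geometry and property (T) for automorphism groups of saturated structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\M}{{\bf M}}
\newcommand{\HH}{\mathcal H}
\newcommand{\ov}{\overline}
\newcommand{\inv}{^{-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Autf}{{\rm Autf}}
\newcommand{\tp}{{\rm tp}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\re}{{\rm Re}}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemme}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
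\newtheorem{exa}[thm]{Example}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}
In \cite{rosendal}, C. Rosendal studied how the theory of a structure $\M$ constrains the large scale geometry of $\Aut(\M)$. His main results in this direction assume stability or the presence of an independence relation. Stability alone does not suffice: J. Zielinski \cite{zielinski} found an atomic model of an $\omega$-stable theory whose automorphism group fails the local property (OB). In this paper we assume instead that $\M$ is saturated, and we put no further condition on its theory. For uncountable $\M$, we determine the large scale geometry of the group of strong automorphisms. For countable $\M$, and more generally for separable metric $\M$, we prove that $\Aut(\M)$ has Kazhdan's property (T).

\subsection{Bounded groups, Kazhdan groups and the Lascar graph}
A {\em length function} on a group $G$ is a map $\ell\colon G\to[0,\infty)$ with $\ell(1)=0$, $\ell(g\inv)=\ell(g)$ and $\ell(gh)\leqslant \ell(g)+\ell(h)$. Length functions correspond to left-invariant pseudometrics. We say that $G$ has the {\em Bergman property} if all of them are bounded. This is property (OB) for the discrete topology, and it was discovered for infinite symmetric groups in \cite{bergman}. A left-invariant metric $d$ on an abstract group is {\em maximal} if every left-invariant pseudometric is bounded by $Kd+K$ for some constant $K$. When such a metric exists, its quasi-isometry type is an invariant of the abstract group.

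Unitary representations are assumed to be strongly continuous. A subset $Q$ of a topological group $G$ is a {\em Kazhdan set} with constant $c>0$ if $\sup_{g\in Q}\norm{g\xi-\xi}\geqslant c$ for every unit vector $\xi$ of every unitary representation without non-zero invariant vectors. The group has {\em property (T)} if it has a compact Kazhdan set.

For a set or tuple $A$ in a structure $\M$, let $V_A\leqslant\Aut(\M)$ be its pointwise stabiliser. Suppose that $\M$ is a saturated model of a complete theory $T$, of cardinality $\kappa>|T|\geqslant\aleph_0$. A set is {\em small} if its cardinality is less than $\kappa$, and a {\em small model} is a small elementary submodel of $\M$. We identify a small model with some enumeration of it. Put
$$
\Sigma=\bigcup\{V_N\mid N\text{ is a small model}\}.
$$
This set generates the group $\Autf(\M)$ of {\em strong automorphisms} of D. Lascar \cite{lascar}, and $\Aut(\M)/\Autf(\M)$ is the {\em Lascar group} of $T$. We write $d_\Sigma$ for the left-invariant word metric on $\Autf(\M)$ given by $\Sigma$.

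The {\em Lascar graph} $\mathbb L_N$ of a small model $N$ has as vertices the tuples $gN$ with $g\in\Autf(\M)$. Two distinct vertices are adjacent if they have the same type over some small model. By a theorem of L. Newelski \cite{newelski}, $T$ is {\em G-compact} in the sense of Lascar if and only if $\mathbb L_N$ has finite diameter. Stable theories are G-compact, but not all theories are \cite{clpz}.

\subsection{Main results}
Our first theorem says that the Lascar graph can be recovered, up to quasi-isometry, from the multiplication table of $\Autf(\M)$. It involves no group topology and no assumption of cardinal arithmetic.

\begin{thm}\label{geometry}
Let $T$ be a complete theory, $\M$ a saturated model of cardinality greater than $|T|$ and $N$ a small model.
\begin{enumerate}
\item The group $V_N$ has the Bergman property.
\item The metric $d_\Sigma$ is maximal on the abstract group $\Autf(\M)$.
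\item The map $g\in\Autf(\M)\mapsto gN\in\mathbb L_N$ is a quasi-isometry, and the resulting quasi-isometry type depends only on $T$.
\end{enumerate}
\end{thm}

In particular, G-compactness has a purely group theoretical meaning.

\begin{cor}\label{G-compact}
For $T$ and $\M$ as above, $\Autf(\M)$ has the Bergman property if and only if $T$ is G-compact. In that case, $\Aut(\M)$ has the Bergman property if and only if the Lascar group of $T$ does.
\end{cor}

For the remaining theories, $\Autf(\M)$ acts transitively on a connected graph of infinite diameter. This geometry cannot be detected in non-positive curvature.

\begin{thm}\label{cat0}
For $T$ and $\M$ as above, every isometric action of the abstract group $\Autf(\M)$ on a non-empty complete {\rm CAT(0)} space has a fixed point.
\end{thm}

The proof of Theorem \ref{geometry}(1) uses existentially closed models with automorphisms, as in the proof by Lascar and S. Shelah \cite{ls} of the small index property when $\kappa=\kappa^{<\kappa}$. The use of generic automorphisms to prove the Bergman property is due to A. S. Kechris and Rosendal \cite{turbulence}. For (2), we show that $\Sigma$ lies in a product of five factors, each equal to one of two fixed stabilisers. That two such stabilisers can generate $\Autf(\M)$ follows from work of J. Hanson \cite{hanson}. What we need is the uniform bound.

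We now turn to Polish groups. Here we allow metric structures in a countable language \cite{bbhu}, a classical structure being given the discrete metric. Call a separable structure $\M$ {\em saturated} if
\begin{itemize}
\item[(S1)] $\M$ realises every type over $\emptyset$ in finitely many variables, and
\item[(S2)] whenever $\tp(\ov a)=\tp(\ov b)$, the tuple $\ov b$ lies in the closure of $\Aut(\M)\cdot\ov a$.
\end{itemize}
For countable classical structures this is the usual notion. In continuous logic these are the separable approximately $\omega$-saturated structures of \cite{bu}.

\begin{thm}\label{T}
The automorphism group of every separable saturated structure has property (T). In fact, for every $c<\sqrt2$, it has a compact Kazhdan set with constant $c$.
\end{thm}

Property (T) was proved by B. Bekka \cite{bekka} for the unitary group and, following T. Tsankov \cite{tsankov}, by D. Evans and Tsankov \cite{et} for oligomorphic groups. T. Ibarluc\'ia \cite{ibarlucia} then proved it for all Roelcke precompact Polish groups, which are the automorphism groups of $\aleph_0$-categorical metric structures \cite{bt}. Since $\aleph_0$-categorical structures are saturated, Theorem \ref{T} extends these results. It also applies to the countable saturated models of $\omega$-stable theories, for which \cite{rosendal} establishes property (OB). A different class of Kazhdan groups beyond the Roelcke precompact ones appears in \cite{bjj}.

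In \cite{ibarlucia}, matrix coefficients are definable predicates and are controlled by local stability theory. Without $\aleph_0$-categoricity they need not be continuous on the type spaces, and that method is unavailable. We use minimal flows instead. For classical structures, we also recover the strong form of property (T) found in \cite{et,ibarlucia}.

\begin{thm}\label{strong T}
Let $\M$ be a countable saturated classical structure and let $\F$ be the free group on $a$ and $b$. There is a homomorphism $\F\to\Aut(\M)$ along which every unitary representation of $\Aut(\M)$ without non-zero finite-dimensional subrepresentations pulls back to a multiple of the regular representation of $\F$.

If $\Aut(\M)$ has no proper open subgroup of finite index, then the images of $a$ and $b$ form a Kazhdan set with constant $\sqrt{2-\sqrt3}$.
\end{thm}

The proof of Theorem \ref{geometry} needs saturation over infinite sets, and we have not been able to decide its natural countable analogue.

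\begin{prob}
Let $\M$ be a countable $\aleph_0$-categorical structure whose theory has trivial Lascar group. Does $\Aut(\M)$ have the Bergman property?
\end{prob}

\section{Stabilisers of small models}
In this section and the next, $\M$ is a saturated model of $T$ of cardinality $\kappa>|T|$, and tuples may have any small length. Thus types over small sets are realised in $\M$, and tuples with the same type over a small set $A$ are conjugate under $V_A$.

A {\em global type} is a complete type over $\M$. We use three standard facts about a small model $N$. Every type over $N$ is finitely satisfiable in $N$. Every type that is finitely satisfiable in $N$ extends to a global type with the same property. Such a global type is invariant under $V_N$.

\begin{lemme}\label{invariant}
Let $r$ be a global type, $A$ a small set and $\ov b$ a realisation of $r|_A$. Then every automorphism fixing $r$ belongs to $V_AV_{\ov b}V_A$.
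\end{lemme}

\begin{proof}
Suppose that $gr=r$ and let $\ov c$ realise $r|_{A\cup gA}$. Both $\ov c$ and $g\inv\ov c$ realise $r|_A$, so $\ov c=v\ov b$ and $g\inv\ov c=w\ov b$ for some $v,w\in V_A$. Then $v\inv gw\in V_{\ov b}$.
\end{proof}

A {\em system} is a model of $T$ equipped with a $\Z$-indexed sequence of automorphisms. Embeddings of systems are the elementary embeddings of the underlying models that intertwine the automorphisms. After adding a predicate for each formula of $T$, systems form a $\forall\exists$-axiomatisable class. We therefore have the following standard facts (see Chapter 8 of \cite{hodges}).
\begin{itemize}
\item A system of cardinality at most $\lambda$, where $\lambda\geqslant|T|$, embeds into an existentially closed system of cardinality $\lambda$.
\item The union of a chain of existentially closed systems is existentially closed.
\item Two extensions of an existentially closed system, both of cardinality at most $\lambda\geqslant |T|$, can be amalgamated over it in a system of cardinality at most $\lambda$.
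\end{itemize}

The next lemma expresses an arbitrary sequence $(g_n)$ in terms of a fixed sequence $(a_n)$ and just three further automorphisms $u_0$, $c_1$ and $c_2$.

\begin{lemme}\label{equations}
Let $(a_n)_{n\in\Z}$ be automorphisms of $\M$. Let $A$ be a small model of cardinality at least $|T|$ on which they induce an existentially closed system. Then, for every sequence $(g_n)_{n\in\Z}$ in $V_A$, there are $u_n\in a_nV_A$ and $c_1,c_2\in V_A$ such that, for all $n$,
$$
c_1u_nc_1\inv=a_na_{n+1}\inv u_{n+1}\qquad\text{and}\qquad c_2u_nc_2\inv=g_nu_n.
$$
\end{lemme}

\begin{proof}
Call an elementary submodel $B\supseteq A$ {\em admissible} if it is mapped onto itself by all $a_n$ and $g_n$. For admissible $B$ and $u\in\Aut(B)^\Z$, define $u^0,u^1,u^2\in\Aut(B)^\Z$ by
$$
u^0_n=u_n,\qquad u^1_n=a_na_{n+1}\inv u_{n+1},\qquad u^2_n=g_nu_n.
$$
Each map $u\mapsto u^i$ is a bijection of $\Aut(B)^\Z$. These bijections and their inverses commute with restriction to admissible submodels. Also, if $u$ extends $a|_A$, then so do $u^1$ and $u^2$.

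A {\em condition} is a tuple $(B,u,c_1,c_2)$, where $B$ is small and admissible, $u\in\Aut(B)^\Z$ extends $a|_A$, and each $c_i$ is an isomorphism, extending ${\rm id}_A$, from an existentially closed subsystem of $(B,u^0)$ onto a subsystem of $(B,u^i)$. Thus $(A,a|_A,{\rm id}_A,{\rm id}_A)$ is a condition. We first observe the following.

\begin{itemize}
\item[$(*)$] Let $i\in\{0,1,2\}$ and $x\in\M$, and let $C$ be a system extending $(B,u^i)$ with $|C|=|B|$. Then $(B,u)$ extends to a pair $(B',v)$, with $B'$ admissible, $x\in B'$ and $|B'|=|B|$, such that $C$ embeds over $B$ into $(B',v^i)$.
\end{itemize}
Indeed, embed the underlying model of $C$ into $\M$ over $B$ and extend its distinguished automorphisms to a sequence $w\in\Aut(\M)^\Z$. Let $v\in\Aut(\M)^\Z$ be the sequence with $v^i=w$. Then $v$ extends $u$. For $B'$, take an admissible model of cardinality $|B|$ that contains $C$ and $x$ and is mapped onto itself by all $v_n$.

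We claim that every condition can be extended, without increasing $|B|$, so that a given $x\in\M$ belongs to the domain of $c_i$. By $(*)$, we may assume that $x\in B$. Applying $(*)$ to an existentially closed extension of $(B,u^0)$, we find an extension $(B',v)$ and an existentially closed subsystem $E\supseteq B$ of $(B',v^0)$. The domain of $c_i$ is existentially closed. It is contained in $E$ and is embedded into $(B',v^i)$ by $c_i$. Amalgamate $E$ and $(B',v^i)$ over it, and apply $(*)$ to the amalgam, viewed as an extension of $(B',v^i)$. This extends $c_i$ to $E$ and proves the claim.

The range of $c_i$ is existentially closed as well. So the same argument, with the superscripts $0$ and $i$ exchanged, puts $x$ into the range of $c_i$.

We carry out these four tasks for all $x\in\M$ by a recursion of length $\kappa$, taking unions at limit stages. At stage $\alpha<\kappa$ the model has cardinality at most $|A|+|\alpha|<\kappa$, so the recursion can be completed. The union of the chain gives $u$, $c_1$ and $c_2$.
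\end{proof}

\begin{proof}[Proof of Theorem \ref{geometry}(1)]
Let $\ell$ be a length function on $V_N$. Equip $N$ with the constant sequence ${\rm id}_N$, and extend this system to an existentially closed system of cardinality $|N|+|T|$. Embed the latter into $\M$ over $N$, call its image $A$, and extend its automorphisms to elements $a_n\in V_N$.

Suppose that $\ell$ is unbounded on $V_A$. For $n\geqslant0$, put $L_n=\sum_{j=0}^n\ell(a_j)$ and choose $g_n\in V_A$ with $\ell(g_n)\geqslant4L_n+n^2$. For $n<0$, let $g_n=1$. Lemma \ref{equations} gives $u_n$, $c_1$ and $c_2$, all of which lie in $V_N$. By the first equation,
$$
\ell(u_{n+1})\leqslant\ell(u_n)+2\ell(c_1)+\ell(a_n)+\ell(a_{n+1}),
$$
so $\ell(u_n)\leqslant\ell(u_0)+2n\ell(c_1)+2L_n$ for $n\geqslant0$. By the second equation,
$$
\ell(g_n)\leqslant2\ell(c_2)+2\ell(u_0)+4n\ell(c_1)+4L_n,
$$
which is false for large $n$. So $\ell$ is bounded on $V_A$.

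Now let $r$ be a $V_N$-invariant global extension of $\tp(A/N)$, and choose $f\in V_N$ such that $fA$ realises $r|_A$. By Lemma \ref{invariant}, $V_N=V_AfV_Af\inv V_A$. Hence $\ell$ is bounded on $V_N$.
\end{proof}

\section{The geometry of the strong automorphism group}
We now know that a length function on $\Autf(\M)$ is bounded on the stabiliser of each small model. To make the bound uniform, we use a minimal class of the fundamental order of Lascar and B. Poizat \cite{lp}. No stability is needed for this.

\subsection{Minimal types}
Fix a small model $N$ and let $p(\ov y)=\tp(N)$. A type $r(\ov y)$ over a model $K$ {\em omits} a parameter-free formula $\phi(\ov x,\ov y)$ if $\neg\phi(\ov c,\ov y)\in r$ for all $\ov c$ in $K$. For a set $\Phi$ of formulas, consider the partial type
$$
p(\ov y)\cup\{\neg\phi(\ov c,\ov y)\mid\phi\in\Phi,\ \ov c\text{ in }K\}.
$$
It is consistent if and only if $T$ contains all sentences
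$$
\forall\ov x_1\ldots\forall\ov x_m\,\exists\ov y\;\Big(\psi(\ov y)\wedge\bigwedge_{j=1}^m\neg\phi_j(\ov x_j,\ov y)\Big),\qquad\psi\in p,\ \phi_j\in\Phi.
$$
This requirement does not depend on $K$ and has finite character in $\Phi$. By Zorn's lemma we may fix a maximal $\Phi$ satisfying it. We also fix a global type $q\supseteq p$ that omits every formula of $\Phi$.

Say that a realisation $\ov b$ of $p$ is {\em minimal over} a small model $K$ if $\tp(\ov b/K)$ omits every formula of $\Phi$. By the maximality of $\Phi$, it then omits no other formula. For example, a realisation of $q|_K$ is minimal over $K$.

\begin{lemme}\label{minimal}
Let $K$ and $L$ be small models and let $\ov b$ be minimal over $K$. Then $\ov b$ is minimal over $L$ if and only if $\tp(L/\ov b)$ is finitely satisfiable in $K$.
\end{lemme}

\begin{proof}
The formula $\phi(\ov x,\ov b)$ has a solution in $K$ exactly when $\phi\notin\Phi$. So both conditions say that $\phi\notin\Phi$ whenever $\phi(\ov x,\ov b)$ has a solution in $L$.
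\end{proof}

\subsection{The maximal metric}
Let $N'$ be a realisation of $q|_N$. It is conjugate to $N$ and hence is a small model.

\begin{prop}\label{two models}
We have $\Sigma\subseteq V_NV_{N'}V_NV_{N'}V_N$.
\end{prop}

\begin{proof}
Let $K$ be a small model and let $\ov b$ realise $q|_{N\cup K}$. Then $\ov b$ is minimal over both $N$ and $K$, so $\tp(N/\ov b)$ is finitely satisfiable in $K$ by Lemma \ref{minimal}. It therefore extends to a $V_K$-invariant global type. Lemma \ref{invariant} gives $V_K\subseteq V_{\ov b}V_NV_{\ov b}$. Finally, $\ov b=vN'$ for some $v\in V_N$, so $V_{\ov b}\subseteq V_NV_{N'}V_N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{geometry}(2) and (3)]
A length function $\ell$ on $\Autf(\M)$ is bounded on $V_N$ and on $V_{N'}$ by part (1). By Proposition \ref{two models}, it is bounded on $\Sigma$ by some constant $C$. So $\ell(g)\leqslant C\,d_\Sigma(1,g)$ for all $g$, which proves (2).

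Let $\rho$ be the path metric of $\mathbb L_N$. It is invariant under $\Autf(\M)$. Two distinct vertices are adjacent exactly when some element of $\Sigma$ maps one to the other. Hence $\rho(N,gN)\leqslant n$ if and only if $g\in\Sigma^nV_N$, and so
$$
\rho(N,gN)\leqslant d_\Sigma(1,g)\leqslant\rho(N,gN)+1.
$$
Thus the surjection $g\mapsto gN$ is a quasi-isometry.

To compare two saturated models of $T$, we may assume that they contain a common elementary submodel $N$ of cardinality $|T|$. Form a graph on the complete types over $N$ extending $\tp(N)$, joining two types if they have realisations with the same type over some small model. This model may be taken of cardinality at most $|T|$, so by saturation the graph is the same for both structures. The map $\ov b\mapsto\tp(\ov b/N)$ sends $\mathbb L_N$ onto the connected component of $\tp(N/N)$. Its fibres have diameter at most $1$ and every edge of the component lifts, so it is a quasi-isometry.
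\end{proof}

\begin{proof}[Proof of Corollary \ref{G-compact}]
By Theorem \ref{geometry}, $\Autf(\M)$ has the Bergman property exactly when $\mathbb L_N$ has finite diameter, that is, when $T$ is G-compact. Assume this, and let $\ell$ be a length function on $\Aut(\M)$. Taking infima over cosets of $\Autf(\M)$ gives a length function on the Lascar group, whose pullback differs from $\ell$ by a bounded amount. So $\ell$ is bounded if the Lascar group has the Bergman property. Conversely, the Bergman property passes to quotients.
\end{proof}

\subsection{Fixed points}
We need three facts about a complete CAT(0) space $X$. First, the midpoint $m$ of $z$ and $w$ satisfies
\begin{equation}\label{CN}
d(y,m)^2\leqslant\tfrac12d(y,z)^2+\tfrac12d(y,w)^2-\tfrac14d(z,w)^2
\end{equation}
for all $y$. Secondly, every non-empty bounded set has a unique circumcentre, so a group of isometries with bounded orbits has a fixed point \cite{bh}. Thirdly, a family of bounded closed convex sets with the finite intersection property has a common point \cite[Theorem 14]{monod}.

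\begin{proof}[Proof of Theorem \ref{cat0}]
Let $\Autf(\M)$ act isometrically on $X$. By Theorem \ref{geometry}(1), for every small model $K$, the closed set $X_K$ of $V_K$-fixed points is non-empty. Write $\ov b$ for the tuple $N'$, fix $x\in X_{N'}$ and put
$$
\delta(K)=\dist(x,X_K).
$$
Since $V_{\ov b}$ fixes $x$, this number depends only on $\tp(K/\ov b)$. Let $z_K\in X_K$ be the circumcentre of the orbit $V_Kx$. A point of $X_K$ is equidistant from all points of this orbit. Therefore $\delta(K)=d(x,z_K)$, and this is the circumradius of $V_Kx$.

We claim that, if $K$ and $L$ are small models and $\tp(L/K\ov b)$ is finitely satisfiable in $K$, then
\begin{equation}\label{pythagoras}
\delta(L)^2\geqslant\delta(K)^2+\tfrac12\dist(z_K,X_L)^2.
\end{equation}
To see this, let $r$ be a $V_K$-invariant global extension of $\tp(L/K\ov b)$ and let $w\in X_L$. Given $h_1,\ldots,h_n\in V_K$, realise $r$ over $K\cup\ov b\cup h_1\ov b\cup\dots\cup h_n\ov b$ by some $L'$. Then $L'=vL$ with $v\in V_K\cap V_{\ov b}$. The point $w'=vw$ lies in $X_{L'}$ and satisfies $d(x,w')=d(x,w)$ and $d(z_K,w')=d(z_K,w)$.

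By the invariance of $r$, the tuples $\ov b$ and $h_i\ov b$ have the same type over $L'$. So $h_i\in V_{L'}V_{\ov b}$, whence $d(h_ix,w')=d(x,w)$. By \eqref{CN}, the midpoint of $z_K$ and $w'$ lies within distance $R$ of every $h_ix$, where
$$
R^2=\tfrac12\delta(K)^2+\tfrac12d(x,w)^2-\tfrac14d(z_K,w)^2.
$$
Thus the closed $R$-balls about the points of $V_Kx$ have the finite intersection property. They have a common point, so $\delta(K)\leqslant R$. This means that $d(x,w)^2\geqslant\delta(K)^2+\frac12d(z_K,w)^2$, and \eqref{pythagoras} follows.

In particular, $\delta(L)\geqslant\delta(K)$ whenever $\tp(L/\ov b)$ is finitely satisfiable in $K$. Indeed, after replacing $L$ by a conjugate over $\ov b$, we may assume that $\tp(L/K\ov b)$ is finitely satisfiable in $K$.

Now let $K$ be any small model. Choose $L=vK$, with $v\in V_N$, such that $\tp(L/N\ov b)$ is finitely satisfiable in $N$. Since $\ov b$ is minimal over $N$, Lemma \ref{minimal} shows that it is minimal over $L$. Applied with the roles reversed, the lemma shows that $\tp(N/\ov b)$ is finitely satisfiable in $L$. Hence
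$$
\delta(N)^2\geqslant\delta(L)^2\geqslant\delta(N)^2+\tfrac12\dist(z_N,X_L)^2.
$$
So $z_N\in X_L$, and then $z_N=v\inv z_N\in X_K$. As $K$ was arbitrary, $z_N$ is fixed by $\Autf(\M)$.
\end{proof}

\section{Separable saturated structures}
From now on tuples are finite. This section and the next are independent of the preceding two.

\subsection{A large double coset}
In a Roelcke precompact group, finitely many sets $UtU$ cover the group, for every identity neighbourhood $U$. The following lemma is our substitute for this. The use of minimal flows of types goes back to Newelski \cite{newelski dynamics}.

\begin{lemme}\label{large}
Let $\M$ be a separable saturated structure, $G=\Aut(\M)$ and $U\subseteq G$ an identity neighbourhood. There are $t\in G$ and a finite set $F\subseteq G$ such that $UtUF$ contains a left translate of every finite subset of $G$.
\end{lemme}

\begin{proof}
Equip tuples with the maximum metric. We may assume that $U=\{g\mid d(g\ov a,\ov a)<2\eps\}$ for some tuple $\ov a$ and $\eps>0$. Let $S$ be the compact space of types of pairs of realisations of $\tp(\ov a)$. For $r,r'\in S$, let $\partial(r,r')$ be the infimum of the distances between realisations of $r$ and $r'$ in models of the theory. This is a metric whose closed balls are closed in $S$ \cite{bbhu}. Put $\tau(g,h)=\tp(g\ov a,h\ov a)$.

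By (S1) and (S2), the types $\tau(1,t)$, with $t$ ranging over a countable dense subset of $G$, are $\partial$-dense in $S$. Moreover,
\begin{equation}\label{coset}
\partial\big(\tau(g,h),\tau(1,t)\big)<2\eps\quad\Longrightarrow\quad g\inv h\in UtU.
\end{equation}
Indeed, by (S1), the two types have realisations in $\M$ at distance less than $2\eps$. By (S2), there is then $k\in G$ with $d(kg\ov a,\ov a)<2\eps$ and $d(kh\ov a,t\ov a)<2\eps$. Now $g\inv h=(kg)\inv\cdot t\cdot(t\inv kh)$.

Let $G$ act on the compact space $S^G$ by the homeomorphisms $(g\omega)(h)=\omega(g\inv h)$. This action permutes the functions $\tau(g,\cdot)$. Let $Y$ be a minimal non-empty closed invariant subset of the closure of these functions. By the Baire category theorem, there is $t\in G$ such that the closed set
$$
O=\{\omega\in Y\mid\partial(\omega(1),\tau(1,t))\leqslant\eps\}
$$
has non-empty interior in $Y$. By minimality and compactness, $Y=F\inv O$ for some finite $F\subseteq G$. Fix $\omega\in Y$. Then, for every $h\in G$, there is $f\in F$ with $fh\inv\omega\in O$, that is, with
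\begin{equation}\label{return}
\partial\big(\omega(hf\inv),\tau(1,t)\big)\leqslant\eps.
\end{equation}

Let $E\subseteq G$ be finite and non-empty, and list $EF\inv$ as $h_1,\ldots,h_m$. Since $\omega$ is a pointwise limit of functions $\tau(g,\cdot)$, compactness and (S1) give tuples $\ov b,\ov c_1,\ldots,\ov c_m$ in $\M$ with
$$
\tp(\ov c_1,\ldots,\ov c_m)=\tp(h_1\ov a,\ldots,h_m\ov a)\quad\text{and}\quad\tp(\ov b,\ov c_i)=\omega(h_i).
$$
By (S2), we may move these tuples by an automorphism so that $d(\ov c_i,h_i\ov a)<\eps$ for all $i$, and then choose $g$ with $d(g\ov a,\ov b)<\eps$. Thus $\partial(\tau(g,h_i),\omega(h_i))<\eps$ for all $i$. By \eqref{return} and \eqref{coset}, $g\inv E\subseteq UtUF$.
\end{proof}

Following \cite{global}, a topological group $G$ has {\em property $({\rm OB}_k)$} if, for every identity neighbourhood $U$, there is a finite set $F$ with $G=(FU)^k$. Apply Lemma \ref{large} to a symmetric $U$ and to the sets $\{1,h\}$. We obtain
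$$
G=F\inv Ut\inv U\cdot UtUF,
$$
so $\Aut(\M)$ has property $({\rm OB}_5)$. Theorem \ref{T} therefore follows from Proposition \ref{criterion} below.

\subsection{Compact Kazhdan sets}
Let $G$ be a Polish group with a compatible left-invariant metric $d$, and put $B_r=\{g\mid d(g,1)\leqslant r\}$. These sets are symmetric and satisfy $B_rB_s\subseteq B_{r+s}$. Recall that, in a unitary representation, the projection of a vector $\xi$ onto the space of invariant vectors lies in the closed convex hull of $G\xi$.

\begin{lemme}\label{smoothing}
Let $\eta$ be a vector of norm at most $1$ in a unitary representation of $G$, and let $r>0$. The closed convex hull of $B_r\eta$ contains a vector $\eta'$ such that, for all $u\in G$,
$$
\norm{u\eta'-\eta'}^2\leqslant\frac{4\,d(u,1)}r.
$$
\end{lemme}

\begin{proof}
Let $\zeta_s$ be the vector of least norm in the closed convex hull $C_s$ of $B_s\eta$. The function $m(s)=\norm{\zeta_s}^2$ is non-increasing, with values in $[0,1]$. For $s<s'$ we have $\norm{\zeta_s-\zeta_{s'}}^2\leqslant m(s)-m(s')$. So $s\mapsto\zeta_s$ is continuous outside a countable set, and we may define $\eta'=\frac1r\int_0^r\zeta_s\,ds\in C_r$.

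Let $\delta=d(u,1)$. The midpoint of $\zeta_s$ and $u\zeta_s$ lies in $C_{s+\delta}$, so the parallelogram law gives $\norm{u\zeta_s-\zeta_s}^2\leqslant4(m(s)-m(s+\delta))$. Hence
$$
\norm{u\eta'-\eta'}^2\leqslant\frac4r\int_0^r\big(m(s)-m(s+\delta)\big)\,ds\leqslant\frac{4\delta}r.\qedhere
$$
\end{proof}

For non-empty $A\subseteq G$, define
$$
\theta(A)=\sup_{\xi,\eta}\;\inf_{g\in A}\;\re\langle g\xi,\eta\rangle,
$$
where $\xi$ and $\eta$ range over the unit balls of all unitary representations without non-zero invariant vectors. Then $\theta(G)=0$ and $\theta(A\inv)=\theta(A)$. We shall pass from $G$ to a compact set in infinitely many steps, each increasing $\theta$ only slightly. The scheme resembles the proof of the Banach--Dieudonn\'e theorem.

\begin{lemme}\label{shrinking}
Suppose that $G$ has property $({\rm OB}_k)$. For every non-empty $A\subseteq G$ and all $r,\eps>0$, there is a non-empty finite $E\subseteq A$ with $\theta(B_rE)\leqslant\theta(A)+\eps$. The same holds with $EB_r$ in place of $B_rE$.
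\end{lemme}

\begin{proof}
By taking inverses, it suffices to prove the first assertion. Suppose that it fails. For each non-empty finite $E\subseteq A$, we then have a representation $\HH_E$ without non-zero invariant vectors, and $\xi_E,\eta_E$ in its unit ball, such that $\re\langle g\xi_E,u\eta_E\rangle\geqslant\theta(A)+\eps$ for all $g\in E$ and $u\in B_r$. Let $\eta_E'$ be given by Lemma \ref{smoothing}. Then $\re\langle g\xi_E,\eta'_E\rangle\geqslant\theta(A)+\eps$ for all $g\in E$.

Take an ultrafilter containing $\{E\mid g\in E\}$ for every $g\in A$. The abstract group $G$ acts unitarily on the Hilbert space ultraproduct of the $\HH_E$. The vectors $\xi=(\xi_E)$ and $\eta=(\eta'_E)$ satisfy
\begin{equation}\label{limit}
\re\langle g\xi,\eta\rangle\geqslant\theta(A)+\eps\qquad\text{for all }g\in A.
\end{equation}
Let $\HH$ be the closed span of $G\eta$. As the estimate of Lemma \ref{smoothing} is uniform in $E$, the representation on $\HH$ is continuous. Inequality \eqref{limit} remains true when $\xi$ is replaced by its projection onto $\HH$. This contradicts the definition of $\theta(A)$, once we show that $\HH$ has no non-zero invariant vectors.

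Since $\eta$ is cyclic, it is enough to show that its projection $\zeta$ onto the invariant vectors is zero. Given $\delta>0$, choose a finite convex combination $\zeta'=\sum_j\lambda_jg_j\eta$ with $\norm{\zeta'-\zeta}<\delta$, and put $\zeta'_E=\sum_j\lambda_jg_j\eta'_E$. By Lemma \ref{smoothing}, there is an identity neighbourhood $U$ whose elements move every $\zeta'_E$ by at most $\delta$. Choose a finite $F$ with $G=(FU)^k$.

The elements of $F$ move $\zeta'$ by less than $2\delta$, so the same holds of $\zeta'_E$ for almost all $E$. For such $E$, every element of $G$ moves $\zeta'_E$ by at most $3k\delta$. As $0$ lies in the closed convex hull of $G\zeta'_E$, we get $\norm{\zeta'_E}\leqslant3k\delta$. Thus $\norm\zeta\leqslant(3k+1)\delta$ for every $\delta>0$, and so $\zeta=0$.
\end{proof}

\begin{prop}\label{criterion}
Let $G$ be a Polish group with property $({\rm OB}_k)$ for some $k$. Then, for every $0<c<\sqrt2$, it has a compact Kazhdan set with constant $c$.
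\end{prop}

\begin{proof}
Write $c^2=2-2\eps$ and put $A_0=G$. For $n\geqslant1$, we choose numbers $r_n>0$ and finite sets $E_n\subseteq A_{n-1}$, and set
$$
A_n=B_{r_n}E_n\ \text{ for odd }n,\qquad A_n=E_nB_{r_n}\ \text{ for even }n.
$$
First choose $r_n\leqslant2^{-n}$ so small that $e\inv B_{r_n}e$ and $eB_{r_n}e\inv$ lie in $B_{2^{-n}}$ for all $e\in E_1\cup\dots\cup E_{n-1}$. Then use Lemma \ref{shrinking} to choose $E_n$ with $\theta(A_n)\leqslant\theta(A_{n-1})+2^{-n}\eps$. Thus $\theta(A_n)\leqslant\eps$ for all $n$. Let $Q$ be the closure of $\bigcup_nE_n$.

For $n>m$, every element of $E_n$ has the form $uev$ with $e\in E_m$. Here $u$ is a product with one factor from each $B_{r_j}$ for odd $j\in[m,n)$, and $v$ is such a product for even $j\in[m,n)$. If $m$ is even, all factors of $u$ have index greater than $m$, so
$$
uev=e\,(e\inv ue)\,v\in E_mB_{2^{1-m}}.
$$
If $m$ is odd, then likewise $uev\in B_{2^{1-m}}E_m$. So $\bigcup_nE_n$ is totally bounded in both the left and the right uniformity. A Polish group is complete in its two-sided uniformity, and hence $Q$ is compact.

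Let $\xi$ be a unit vector in a representation without non-zero invariant vectors. The infima of $\re\langle g\xi,\xi\rangle$ over $E_n$ and over $A_n$ differ by at most $\sup_{u\in B_{r_n}}\norm{u\xi-\xi}$, which tends to $0$. Therefore $\inf_{g\in Q}\re\langle g\xi,\xi\rangle\leqslant\eps$, that is, $\sup_{g\in Q}\norm{g\xi-\xi}\geqslant c$.
\end{proof}

This completes the proof of Theorem \ref{T}.

\section{Orthogonality and finite Kazhdan sets}
In this section, $\M$ is a countable saturated classical structure and $G=\Aut(\M)$. Given a unitary representation of $G$ on $\HH$ and a finite $A\subseteq\M$, let $\HH_A$ be the closed span of the finite-dimensional $V_A$-invariant subspaces of $\HH$. Then $g\HH_A=\HH_{gA}$, and $\HH_A\subseteq\HH_B$ when $A\subseteq B$. The union of the $\HH_A$ is dense, since the vectors fixed by some open subgroup are already dense.

The next lemma plays the role of the existence axiom for an independence relation. Note that $t$ does not depend on the representation.

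\begin{lemme}\label{orthogonal}
For all finite $A\subseteq B\subseteq\M$, there is $t\in V_A$ such that $t(\HH_B\ominus\HH_A)\perp\HH_B$ in every unitary representation of $G$.
\end{lemme}

\begin{proof}
Naming the elements of $A$ preserves saturation. So Lemma \ref{large} applies to the group $V_A$ and the neighbourhood $U=V_B$, and gives $t\in V_A$ and a finite $F\subseteq V_A$.

The space $\HH_A^\perp$ is $V_A$-invariant, and $\HH_B\ominus\HH_A$ is the closure of the directed union of the finite-dimensional $U$-invariant subspaces $L\subseteq\HH_A^\perp$. It thus suffices to show that $tL\perp L$ for each such $L$.

Let $V_A$ act by conjugation on the Hilbert--Schmidt operators on $\HH_A^\perp$, and let $P$ be the projection onto $L$. The function $g\mapsto\langle g\cdot P,P\rangle$ is non-negative and vanishes exactly when $gL\perp L$. It takes a constant value $c$ on $UtU$. Suppose that $c>0$, and put $P'=\sum_{f\in F}f\inv\cdot P$.

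Given $h_1,\ldots,h_m\in V_A$, choose $g\in V_A$ with $gh_i\in UtUF$ for all $i$. Then $\langle gh_i\cdot P',P\rangle\geqslant c$ for all $i$. Hence every convex combination of $V_A$-translates of $P'$ has Hilbert--Schmidt norm at least $c/\norm P_{\rm HS}$. The element of least norm in the closed convex hull of these translates is therefore a non-zero positive compact operator commuting with $V_A$. It has a non-zero finite-dimensional eigenspace, which is a $V_A$-invariant subspace of $\HH_A^\perp$. This is impossible.
\end{proof}

We now run a back-and-forth construction of the kind used in \cite{et,ibarlucia}.

\begin{proof}[Proof of Theorem \ref{strong T}]
Enumerate $\M$ as $(x_n)_{n\geqslant0}$ and let $(s_n)_{n\geqslant0}$ run cyclically through the letters $a,b,a\inv,b\inv$. At stage $n$, we have a finite set $B_n$ and partial elementary maps $a$ and $b$ with domains and ranges in $B_n$. We write $D_n(s)$ for the domain of the letter $s$ at this stage. At stage $0$, everything is empty.

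Put $s=s_n$ and $D=D_n(s)$, and let $\sigma\in G$ extend the partial map $s$. Apply Lemma \ref{orthogonal} to the sets $\sigma D\subseteq B_n\cup\sigma B_n$ to obtain $t\in V_{\sigma D}$. Extend $s$ to $B_n$ by $t\sigma$, and set $B_{n+1}=B_n\cup sB_n\cup\{x_n\}$.

In the limit, $a$ and $b$ are automorphisms of $\M$ and define a homomorphism $\F\to G$. With the notation of stage $n$, we have in every representation
\begin{equation}\label{step}
s(\HH_{B_n}\ominus\HH_D)=t(\HH_{\sigma B_n}\ominus\HH_{\sigma D})\perp\HH_{B_n}\qquad\text{and}\qquad s\HH_D\subseteq\HH_{B_n}.
\end{equation}

Now fix a representation without non-zero finite-dimensional subrepresentations, so that $\HH_\emptyset=0$. Put
$$
W_n=\HH_{B_{n+1}}\ominus(\HH_{B_n}+s_n\HH_{B_n}).
$$
Let $\F$ act on $\F\times\N$ by left multiplication in the first coordinate. Make $\F\times\N$ into a forest by joining $y$ to $sy$ for every letter $s$. For $y=(\gamma,j)$, write $W_y=\gamma W_j$. Define finite sets
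$$
S_0=\emptyset,\qquad S_{n+1}=S_n\cup s_nS_n\cup\{(1,n)\}.
$$
Then $S_n$ meets the tree $\F\times\{j\}$ in a connected set if $j<n$, and is disjoint from it otherwise. We claim that, for all $n$ and all letters $s$, there are orthogonal decompositions
\begin{equation}\label{decomposition}
\HH_{B_n}=\bigoplus_{y\in S_n}W_y,\qquad\HH_{D_n(s)}=\bigoplus_{y\in S_n\cap s\inv S_n}W_y.
\end{equation}

This is clear for $n=0$. Assume it for $n$, and let $s=s_n$ and $D=D_n(s)$. Then $s(\HH_{B_n}\ominus\HH_D)$ is the orthogonal sum of the $W_y$ with $y\in sS_n\setminus S_n$. By \eqref{step},
$$
\HH_{B_{n+1}}=\HH_{B_n}\oplus s(\HH_{B_n}\ominus\HH_D)\oplus W_n,
$$
which is the first decomposition for $n+1$. As a forest has no cycles, the only edges within $S_{n+1}$ that are not within $S_n$ are those joining some $y\in S_n$ to $sy\notin S_n$. Consequently,
$$
S_{n+1}\cap s\inv S_{n+1}=S_n\qquad\text{and}\qquad S_{n+1}\cap sS_{n+1}=sS_n,
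$$
in agreement with $D_{n+1}(s)=B_n$ and $D_{n+1}(s\inv)=sB_n$. For the other two letters, neither the index set nor the domain changes. This proves \eqref{decomposition}.

The sets $S_n$ exhaust $\F\times\N$, and $\bigcup_n\HH_{B_n}$ is dense in $\HH$. So $\HH=\bigoplus_{\gamma\in\F}\gamma W$ with $W=\bigoplus_jW_j$. In other words, $\HH$ is a multiple of the regular representation of $\F$.

Finally, suppose that $G$ has no proper open subgroup of finite index. The kernel $U$ of a finite-dimensional unitary representation is open, because Lie groups have no small subgroups. The set $UtUF$ of Lemma \ref{large} is then a finite union of cosets of $U$ containing a translate of every finite set. So $U$ has finite index, and $U=G$. Thus every representation without non-zero invariant vectors pulls back to a multiple of the regular representation of $\F$.

In the regular representation, $a+a\inv+b+b\inv$ has norm $2\sqrt3$ \cite{kesten}. So every unit vector $\xi$ satisfies
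$$
\norm{a\xi-\xi}^2+\norm{b\xi-\xi}^2\geqslant4-2\sqrt3,
$$
and one of the two terms is at least $2-\sqrt3$.
\end{proof}

\section{Examples}

\begin{exa}[Uncountable fields]
The field $\C$ is saturated and contains the field $\ov\Q$ of algebraic numbers as a small model. By Theorem \ref{geometry}, $\Aut(\C/\ov\Q)$ has the Bergman property. Similarly, every automorphism of a real closed field fixes the elementary submodel of real algebraic numbers. So the full automorphism group of an uncountable saturated real closed field has the Bergman property.
\end{exa}

\begin{exa}[Theories that are not G-compact]
Let $T$ be a countable theory that is not G-compact, such as the one built from circles in \cite{clpz}, and let $\M$ be an uncountable saturated model of $T$. Then $\Autf(\M)$ is generated by two subgroups with the Bergman property and is quasi-isometric to a graph of infinite diameter. By Theorem \ref{cat0}, it still fixes a point whenever it acts isometrically on a Hilbert space or on a complete real tree.
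\end{exa}

\begin{exa}[Countable saturated structures]
Let $\bf V$ be a vector space of dimension $\aleph_0$ over a countably infinite field. It is saturated, and ${\rm GL}({\bf V})$ is not Roelcke precompact, as the pairs $(v,\lambda v)$ fall into infinitely many orbits.

The group ${\rm GL}({\bf V})$ has no proper open normal subgroup. Indeed, given a finite $A\subseteq\bf V$ and an automorphism $g$, choose a conjugate $A'$ of $A$ whose span meets that of $A\cup gA$ trivially. Then $g\in V_{A'}V_A$, so the conjugates of $V_A$ generate the group. By Theorem \ref{strong T}, ${\rm GL}({\bf V})$ has a Kazhdan set with two elements.

Theorem \ref{T} applies whenever a complete countable theory has only countably many types over $\emptyset$. For instance, the automorphism group of the countable saturated differentially closed field of characteristic $0$ has property (T).
\end{exa}

\end{document}
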